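\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ann}{\operatorname{Ann}\nolimits}
\newcommand{\Supp}{\operatorname{Supp}\nolimits}
\newcommand{\HH}{\operatorname{H}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\az}{\mathfrak{a}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Decomposing Modules over Complete Intersections]{A Direct Proof
of the Decomposition Theorem for Support Varieties over Complete
Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the support variety of a module over a local complete
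intersection is the union of two cones meeting only at the origin. By
a theorem of Bergh, the completed maximal Cohen-Macaulay approximation
of the module has a matching direct sum decomposition. We give a
direct proof, in which two \v{C}ech complexes split the tail of the
minimal free resolution. It needs neither an induction on the
varieties nor a vanishing theorem for $\Ext$. A short proof of the
companion realization theorem is included.
\end{abstract}

\maketitle

\section{Introduction}

The work of L.\ Avramov \cite{Avr} and of L.\ Avramov and R.-O.\
Buchweitz \cite{AvB} attaches a support variety to each finitely
generated module over a complete intersection. P.A.\ Bergh proved two
theorems on these varieties in \cite{Ber}. The realization theorem says
that all homogeneous varieties occur. The decomposition theorem says
that a splitting of the projective variety into two disjoint closed
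sets comes from a splitting of the module, once the latter is replaced
by its completed maximal Cohen-Macaulay approximation. The purpose of
this paper is to give a simpler proof of the decomposition theorem. For
the realization theorem a short argument is already known, due to L.\
Avramov and S.\ Iyengar \cite{AvI}. We include a version of it, and do
not claim to improve on it.

There are two established routes to decomposition theorems of this
kind. One is J.\ Carlson's induction on the dimensions of the two
pieces \cite{Car}, which is the route taken in \cite{Ber}. The other
uses Mayer-Vietoris triangles for localization functors on a
triangulated category; see J.\ Rickard \cite{Ric} and D.\ Benson, S.\
Iyengar and H.\ Krause \cite[Section 7]{BIK}, and also \cite{Bal, Kra,
NVY} for related results. Both routes rest on the vanishing of
cohomology between objects with disjoint supports. We borrow the
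Mayer-Vietoris idea, but apply it only to the graded module
$\Ext^*(M,k)$ over a polynomial ring, where it is a textbook exact
sequence. The resulting splitting is then lifted from the residue field
to the minimal free resolution, by lifting an idempotent and applying
Nakayama's Lemma.

We fix a local complete intersection $(A,\m,k)$ of codimension $c$.
Thus $\widehat{A}=Q/(f_1,\dots,f_c)$, where $Q$ is a regular local ring
and the $f_i$ form a regular sequence in the square of its maximal
ideal. Modules over $A$ and $\widehat{A}$ are finitely generated unless
we say otherwise, and ``MCM'' stands for maximal Cohen-Macaulay. Let
$\widehat{A}[\chi]=\widehat{A}[\chi_1,\dots,\chi_c]$ be the polynomial
ring of Eisenbud operators, with each $\chi_i$ of degree $2$. Put
$S=k[\chi]$ and $S^+=(\chi_1,\dots,\chi_c)$, and write
$E(X)=\Ext^*_{\widehat{A}}(X,k)$ for an $\widehat{A}$-module $X$. We
use two basic properties of the operators.

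\begin{itemize}
\item[(E1)] There are homomorphisms of graded $\widehat{A}$-algebras
$\phi_X\colon\widehat{A}[\chi]\to\Ext^*_{\widehat{A}}(X,X)$, and the
actions on $\Ext^*_{\widehat{A}}(X,Y)$ through $\phi_X$ and $\phi_Y$
agree \cite[Section 1]{AvB}. So $E(X)$ is a graded $S$-module, and the
long exact sequences for $E(-)$ are $S$-linear.
\item[(E2)] The Shamash construction gives a resolution of $X$ by
finitely generated free modules, whose $\widehat{A}$-dual $G$ is a
graded free $\widehat{A}[\chi]$-module of finite rank with
$\widehat{A}[\chi]$-linear differential. Moreover
$E(X)=\HH^*(G\otimes_{\widehat{A}}k)$ as $S$-modules \cite{Sha},
\cite[Theorems 7.1 and 7.2]{Eis}. In particular $E(X)$ is finitely
generated over $S$.
\end{itemize}

Let $\tilde{k}$ be an algebraic closure of $k$. A \emph{homogeneous
variety} is the zero set $\V_S(\az)\subseteq\tilde{k}^c$ of a
homogeneous ideal $\az\subseteq S^+$. Thus closed sets are defined over
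$k$, as they are in the proofs in \cite{Ber}, and connectedness refers
to this topology. For a finitely generated graded $S$-module $N$, let
$\Supp N=\V_S(S^+\cap\Ann_S N)$. This set depends only on the part of
$N$ in high degrees, and the support of an extension is the union of
the supports of its end terms. The \emph{support variety} of an
$A$-module $M$ is
$$\V(M)=\Supp E(\widehat{M}).$$
One gets the same set from
$\Ext^*_{\widehat{A}}(\widehat{M},\widehat{M})\otimes_{\widehat{A}}k$;
see \cite{AvB}. It is clear from the definition that
$\V(M\oplus N)=\V(M)\cup\V(N)$, and that the variety is unchanged by
completing, taking syzygies or adding free summands.

\section{Realizing varieties}

Let $X$ be an $A$-module, and write $\Omega^n(X)$ for the $n$th syzygy
in its minimal free resolution. For $d>0$, a class $\theta$ in
$\Ext^d_A(X,X)=\Ext^1_A(\Omega^{d-1}(X),X)$ determines an extension
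$$0\to X\to K_\theta\to\Omega^{d-1}(X)\to 0.$$
Let $\eta\in S$ be homogeneous of degree $d$, and lift it to
$\eta'\in\widehat{A}[\chi]$ of the same degree. We say that $\theta$
\emph{represents} $\eta$ if the canonical isomorphism
$$\Ext^d_A(X,X)\otimes_A k\simeq
\Ext^d_{\widehat{A}}(\widehat{X},\widehat{X})\otimes_{\widehat{A}}k$$
takes $\theta\otimes1$ to $\phi_{\widehat{X}}(\eta')\otimes1$. Such a
class $\theta$ always exists. The following result contains
\cite[Theorem 2.2]{Ber}, where equality is obtained for MCM modules.

\begin{theorem}\label{cut}
If $\theta$ represents $\eta$, then
$\V(K_\theta)=\V(X)\cap\V_S(\eta)$.
\end{theorem}

\begin{proof}
We may assume that $A$ is complete. Since $\m$ annihilates $E=E(X)$,
the Yoneda product with $\theta$ acts on $E$ as multiplication by
$\eta$. Up to sign, this product is the connecting map
$E^j\to\Ext_A^{j+1}(\Omega^{d-1}(X),k)=E^{j+d}$ of the extension. So in
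high degrees, and up to shifts, there is an exact sequence of
$S$-modules
$$0\to E/\eta E\to E(K_\theta)\to(0:_E\eta)\to0.$$
By Nakayama's Lemma the left term has support $\Supp E\cap\V_S(\eta)$.
This set contains the support of the right term, which is a submodule
of $E$ killed by $\eta$.
\end{proof}

\begin{corollary}[{\cite[Corollary 2.3]{Ber}}]\label{realize}
For each homogeneous variety $V\subseteq\tilde{k}^c$ there is an MCM
$A$-module $M$ with $\V(M)=V$.
\end{corollary}

\begin{proof}
For the module $k$, the resolution in (E2) can be taken to be Tate's
minimal resolution \cite{Tat}. Hence $E(k)$ is free over $S$, and
$\V(k)=\tilde{k}^c$. Write $V=\V_S(\eta_1,\dots,\eta_t)$ with the
$\eta_i$ homogeneous of positive degree. Starting from $k$ and applying
Theorem \ref{cut} once for each $\eta_i$, we obtain an $A$-module $K$
with variety $V$. Take $M=A\oplus\Omega^{\dim A}(K)$.
\end{proof}

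\begin{remark}
The computation of supports above is that of \cite[Section 3]{AvI}, and
the choice of $\theta$ over $A$ rather than $\widehat{A}$ is taken from
\cite{Ber}. A proof by reduction to hypersurfaces is given in
\cite[Section 4]{BeJ}. The next section does not depend on this one.
\end{remark}

\section{Decomposition}

We need three standard facts on the local cohomology of a finitely
generated graded $S$-module $E$ with respect to homogeneous ideals; see
\cite[Sections 3.2, 5.1 and 16.1]{BrS}, and \cite[Chapters 13 and
14]{BrS} for the gradings.

\begin{itemize}
\item[(L1)] If $\az=(a_1,\dots,a_r)$, then $\HH^p_{\az}(E)$ is the
$p$th cohomology of the \v{C}ech complex
$E\to\bigoplus_u E_{a_u}\to\bigoplus_{u<v}E_{a_ua_v}\to\cdots\to
E_{a_1\cdots a_r}$. It depends only on the radical of $\az$.
\item[(L2)] There is an exact Mayer-Vietoris sequence of graded modules
$$\HH^p_{\az_1+\az_2}(E)\to\HH^p_{\az_1}(E)\oplus\HH^p_{\az_2}(E)\to
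\HH^p_{\az_1\cap\az_2}(E)\to\HH^{p+1}_{\az_1+\az_2}(E),$$
whose middle map for $p=0$ is the difference of the inclusions.
\item[(L3)] There is an integer $q_0$ such that $\HH^p_{S^+}(E)^q=0$
for all $p$ and all $q\ge q_0$.
\end{itemize}

The following lemma lifts a splitting from $k$ to $A$. A bar denotes
reduction modulo $\m$, and differentials $\partial$ raise degrees by
one.

\begin{lemma}\label{lift}
Suppose that $A$ is complete. Let $D$ be a complex of finitely
generated free modules with $\partial D\subseteq\m D$, and let
$P_1\to D$ and $P_2\to D$ be chain maps from complexes of free modules
of arbitrary rank. If the induced map
$$\HH^j(\ov{P}_1)\oplus\HH^j(\ov{P}_2)\to\ov{D}{}^j$$
is bijective for all $j\ge n$, then $D^{\ge n}$ is a direct sum of
subcomplexes $D_1$ and $D_2$ such that $\ov{D}_i$ is the image of
$\HH^{\ge n}(\ov{P}_i)$.
\end{lemma}

\begin{proof}
Let $P$ be one of the $P_i$. Its degreewise $\m$-adic completion
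$\widehat{P}$ is complete and separated, and has reduction $\ov{P}$
\cite[Tag 05GG]{Sta}. Write $\ov{P}=B\oplus W\oplus U$ as a graded
vector space, where $B$ consists of the boundaries and $B\oplus W$ of
the cycles. Take the map of degree $-1$ which inverts
$\partial\colon U\to B$ and is zero on $W\oplus U$. As $P$ is free in
each degree, it lifts to a map $h$ on $P$, and hence on $\widehat{P}$.
Then $e_0=1-\partial h-h\partial$ is a chain endomorphism of
$\widehat{P}$, and it reduces to the projection onto $W$.

We make $e_0$ idempotent by the usual iteration. Put
$e_{t+1}=3e_t^2-2e_t^3$ and $\delta_t=e_t^2-e_t$, so that
$$\delta_{t+1}=\delta_t^2(4\delta_t-3)\qquad\text{and}\qquad
e_{t+1}-e_t=(1-2e_t)\delta_t.$$
The image of $\delta_t$ lies in $\m^{2^t}\widehat{P}$, so the $e_t$
converge to an idempotent chain map with the same reduction as $e_0$.
Its image is a direct summand $L$ of the complex $\widehat{P}$ with
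$\ov{L}=W\simeq\HH^*(\ov{P})$.

Let $L_i\subseteq\widehat{P}_i$ be the summands so obtained. Since each
$D^j$ is complete, the given maps extend to the $\widehat{P}_i$, and
yield a chain map $L_1\oplus L_2\to D$. In each degree $j\ge n$ this
map is bijective modulo $\m$. It is therefore surjective by Nakayama's
Lemma, and split because $D^j$ is free. Its kernel $N$ then satisfies
$N=\m N$, and is zero since the $\widehat{P}_i$ are separated. Let
$D_i$ be the image of $L_i^{\ge n}$.
\end{proof}

Recall that $A$ is Gorenstein, and write $(-)^*=\Hom_A(-,A)$. If $X$ is
MCM, then so is $X^*$, and we have $X\simeq X^{**}$ and
$\Ext^j_A(X,A)=0$ for $j>0$ \cite[Theorem 3.3.10]{BrH}. An
\emph{MCM-approximation} of a module $M$, in the sense of \cite{AuB},
is a surjection $C_M\to M$ from an MCM module whose kernel has finite
injective, equivalently finite projective, dimension. The theorem holds
for any such approximation, and in particular for the minimal one.

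\begin{theorem}[{\cite[Theorem 3.1]{Ber}}]\label{main}
Let $M$ be an $A$-module with MCM-approximation $C_M\to M$. Suppose
that $\V(M)=V_1\cup V_2$ for homogeneous varieties with
$V_1\cap V_2=\{0\}$. Then there are $\widehat{A}$-modules $C_1$ and
$C_2$ such that $\widehat{C}_M\simeq C_1\oplus C_2$ and $\V(C_i)=V_i$.
\end{theorem}

\begin{proof}
The $\widehat{A}$-module $C=\widehat{C}_M$ is MCM, and $E=E(C)$ agrees
with $E(\widehat{M})$ in high degrees. So we may assume that $A$ is
complete and that $M=C$.

\emph{Step 1: splitting $E$.} Write $V_i=\V_S(\az_i)$, and let
$E_i=\HH^0_{\az_i}(E)$ be the $\az_i$-power torsion submodule of $E$.
By the Nullstellensatz, $\az_1+\az_2$ has radical $S^+$, and a power of
$\az_1\cap\az_2$ kills $E$. So the outer terms in (L2) vanish in
degrees $q\ge q_0$ by (L3), while the third term is $E$ for $p=0$ and
zero for $p>0$. Hence for $q\ge q_0$ we have
\begin{equation}\label{mv}
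E^q=E_1^q\oplus E_2^q\qquad\text{and}\qquad
\HH^p_{\az_i}(E)^q=0\quad\text{for }p>0.\tag{$\dagger$}
\end{equation}
Since $\Supp E_i\subseteq V_i$ and the two supports cover
$V_1\cup V_2$, we get $\Supp E_i=V_i$.

\emph{Step 2: two \v{C}ech complexes.} Let $G$ be the complex given by
(E2) for $C$. Fix $i$, and let $a_1,\dots,a_r\in A[\chi]$ be any
homogeneous lifts of nonzero homogeneous generators of $\az_i$. Let
$P_i$ be the total complex of
$$G\to\bigoplus_u G_{a_u}\to\bigoplus_{u<v}G_{a_ua_v}\to\cdots\to
G_{a_1\cdots a_r},$$
with $G$ in column $0$. Projection to this column is a chain map
$P_i\to G$.

The terms of $P_i$ are free $A$-modules, possibly of infinite rank.
Indeed, let $a$ be a product of some of the $a_u$, of degree $d$. The
degree $j$ part of $G_a$ is the direct limit of
$G^j\xrightarrow{a}G^{j+d}\xrightarrow{a}\cdots$. These maps between
finitely generated free modules are injective modulo $\m$, because
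$\ov{G}$ is free over the domain $S$. So they are split injective with
free cokernels, and the limit is free.

Now filter $\ov{P}_i$ by its $r+1$ columns. Localization is exact and
$\HH^*(\ov{G})=E$, so by (L1) the spectral sequence has second page
$$\HH^p_{\az_i}(E)^q\ \Longrightarrow\ \HH^{p+q}(\ov{P}_i),
\qquad 0\le p\le r.$$
By \eqref{mv}, only the column $p=0$ can be nonzero in total degrees at
least $q_0+r$. Thus there is an $n\ge\max\{q_0,1\}$ such that, for
$i=1,2$ and all $j\ge n$, the projection maps $\HH^j(\ov{P}_i)$
isomorphically onto $E_i^j\subseteq E^j$.

\emph{Step 3: splitting a syzygy.} Let $F$ be the minimal free
resolution of $C$ and put $D=F^*$, so that $\ov{D}=E$. Comparison of
resolutions gives a chain map $G\to D$ inducing the identity on $E$. By
\eqref{mv} and Step 2, Lemma \ref{lift} applies to the composites
$P_i\to G\to D$. It gives $D^{\ge n}=D_1\oplus D_2$ with
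$\ov{D}_i=E_i^{\ge n}$. Dualizing splits the minimal resolution
$F_{\ge n}$ of $\Omega^n(C)$. Therefore $\Omega^n(C)=X_1\oplus X_2$,
where the $S$-linear identification of $E(\Omega^n(C))$ with
$E^{\ge n}$ takes $E(X_i)$ onto $E_i^{\ge n}$. In particular
$\V(X_i)=\Supp E_i=V_i$.

\emph{Step 4: returning to $C$.} As $C$ is MCM, so is each nonzero
$X_i$, and the sequence
$$0\to C^*\to F_0^*\to\cdots\to F_{n-1}^*\to X_1^*\oplus X_2^*\to0$$
is exact. Hence $C^*\simeq Z_1\oplus Z_2\oplus A^s$ for some $s$, where
$Z_i=\Omega^n(X_i^*)$, and so $C\simeq Z_1^*\oplus Z_2^*\oplus A^s$.
Dualizing the exact sequence that defines $Z_i$ shows that $X_i$ is, up
to a free summand, the $n$th syzygy of $Z_i^*$. Thus $\V(Z_i^*)=V_i$,
and we take $C_1=Z_1^*\oplus A^s$ and $C_2=Z_2^*$.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.2]{Ber}}]
If $M$ is an indecomposable MCM $A$-module which is $\m$-adically
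complete, then $\V(M)$ defines a connected projective variety.
\end{corollary}

\begin{proof}
Otherwise $\V(M)=V_1\cup V_2$ with $V_1\cap V_2=\{0\}$ and both
$V_i\ne\{0\}$. Theorem \ref{main}, with $C_M=M$, then splits
$M=\widehat{M}$ into two nonzero summands.
\end{proof}

\begin{remarks}
(i) The proof of Theorem \ref{main} in \cite{Ber} is an induction on
$\dim V_1+\dim V_2$. It uses Theorem \ref{cut}, an exact sequence
relating $K_{\theta\theta'}$ to $K_\theta$ and $K_{\theta'}$, the
theorem of \cite{AvB} that $\Ext$ eventually vanishes between modules
whose varieties meet trivially, a theorem of \cite{ArY} extending this
vanishing to all positive degrees, and the Krull-Schmidt theorem. None
of these is used above. Nor do we use the localization functors, built
by Brown representability, on which \cite{BIK} depends.

(ii) Applied to the action of $\widehat{A}[\chi]$, the general theorems
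of \cite[Section 7]{BIK} concern supports over that ring. The variety
$\V(M)$ records only the fibre of such a support over the maximal ideal
of $\widehat{A}$; see \cite{BuW}. When $\dim A>0$, one still has to
pass from the fibre to the whole support. The same issue arises in
Carlson's induction, which needs lifts to $\widehat{A}[\chi]$ whose
product annihilates $\Ext^*_{\widehat{A}}(C,C)$, and arbitrary lifts
will not do. For example, let $A=k[[x,y,z]]/(x^2,y^2)$ and
$C=A/(x)\oplus A/(y)$, so that $\V(C)=\V_S(\chi_1\chi_2)$. The lift
$\chi_1(\chi_2+z\chi_1)$ of $\chi_1\chi_2$ acts on
$\Ext^*_A(A/(x),A/(x))$ as the injective map $z\chi_1^2$. In Step 2 the
choice of lifts is irrelevant, since the hypothesis of Lemma \ref{lift}
is checked modulo $\m$.

(iii) The complexes $P_i$ are explicit counterparts of the local
cohomology objects of \cite{Ric} and \cite{BIK}. \v{C}ech complexes in
the cohomology operators also appear in the work of J.\ Burke and M.\
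Walker \cite{BuW} on matrix factorizations. The construction of $L$ in
Lemma \ref{lift} is a form of the familiar extraction of the minimal
part of a complex. What we believe to be new is the use of these tools
to split the minimal resolution directly.
\end{remarks}

\end{document}
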